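\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\def\IC{{\mathbb C}}
\def\ID{{\mathbb D}}
\def\IS{{\mathbb S}}
\def\dbar{\overline{\partial}}
\def\zbar{{\overline{z}}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Locally extremal quasiconformal mappings and the Radon-Riesz property.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasiconformal mapping is locally extremal, in the sense of Sheretov, if it minimises the maximal distortion on every subdomain. We show that a Teichm\"uller class need not contain such a mapping. For each $K>1$ there is a quasisymmetric homeomorphism of the circle, of extremal distortion $K$, each of whose extremal extensions can be improved on a relatively compact subdomain of the disk. Thus the planar distortion functional need not have an absolute minimiser in the sense of Aronsson. On the other hand, every quasisymmetric homeomorphism has an extension which is extremal on all Jordan subdomains. Both proofs use the Radon-Riesz property of the distortion.
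\end{abstract}

\section{Introduction}
A minimiser of an integral functional also minimises on every subdomain. This applies to the $L^p$-mean distortion studied by Martin and Yao \cite{MY,MY2}, but it fails for $p=\infty$, the classical problem of Teichm\"uller. An extremal quasiconformal mapping may be far from optimal on part of its domain. For Lipschitz functions, Aronsson \cite{Ar} dealt with the same defect by asking for an \emph{absolute minimiser}, a minimiser which cannot be improved on any subdomain. Sheretov \cite{Sh} introduced the corresponding quasiconformal notion in 1980 under the name \emph{locally extremal}, and Capogna and Raich \cite{CR} later studied absolute minimisers of distortion by Aronsson's methods. The basic question, see \cite{Y07}, is this.

\medskip
\emph{Does every quasisymmetric homeomorphism of the circle have a locally extremal extension to the disk?}
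\medskip

A uniquely extremal mapping is locally extremal. So the answer is yes on the open dense set of Strebel points of the universal Teichm\"uller space \cite{GL}, and also for the much less regular examples of Bo\v{z}in, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM}. G.~Yao showed that locally extremal coefficients cannot in general be pasted together \cite{Y05}. He also found classes with no extremal Teichm\"uller mapping \cite{Y04}, and classes with infinitely many extremals but none of constant distortion \cite{Y10}. These results do not decide the question. In the calculus of variations in $L^\infty$, absolute minimisers exist under general hypotheses when the domain or the target is one-dimensional \cite{BJW}; see \cite{KP} for the vectorial existence problem.

Here we show that the answer is no, and that it becomes yes if only Jordan subdomains are tested.

\subsection{Extremal and locally extremal mappings}
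Write $\mu_f=f_\zbar/f_z$ and $K(z,f)=(1+|\mu_f|)/(1-|\mu_f|)$. For a domain $G$, let $\|\mu\|_G$ be the norm in $L^\infty(G)$, and let $A(G)$ be the space of integrable holomorphic functions with the $L^1$ norm $\|\vp\|$. Two quasiconformal mappings $f,g$ of $G$ onto the same domain are \emph{equivalent on $G$} if $g^{-1}\circ f$ is homotopic to the identity relative to the ideal boundary. Equivalent mappings have the same boundary values, and for Jordan domains the converse holds.

Let $k^*(f,G)$ be the least value of $\|\mu_g\|_G$ over $g$ equivalent to $f$. Then $f$ is \emph{extremal on $G$} if $k^*(f,G)=\|\mu_f\|_G$, and \emph{locally extremal} if it is extremal on every subdomain of its domain. We use the following known facts, for which \cite{GL,RS} are general references.

\begin{itemize}
\item[(A)] (Hamilton, Krushkal, Reich, Strebel.) Put $\kappa=\|\mu_f\|_G$. Then $f$ is extremal on $G$ if and only if there are $\vp_j\in A(G)$ with $\|\vp_j\|=1$ and $\int_G(\kappa|\vp_j|-\re\mu_f\vp_j)\to0$.

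\item[(B)] If a quasiconformal self-mapping $f$ of $\ID$ is not extremal on $G\subset\ID$, it is a uniform limit of mappings $g$, equivalent to it on $G$, with $\|\mu_g\|_G<\|\mu_f\|_G$. This is the variation which proves necessity in (A). One writes $\mu_f=\nu+\lambda$, where $\|\nu\|_G<\|\mu_f\|_G$ and $\lambda$ annihilates $A(G)$, and takes $g=f\circ w_s^{-1}$, where $w_s$ is equivalent to the identity and $\mu_{w_s}=s\lambda+O(s^2)$.

\item[(C)] (\cite{Ri,EM}.) If a quasiconformal mapping $f$ is replaced on a subdomain $G$ by a quasiconformal mapping with the same values on $\partial G$, the result is quasiconformal, with coefficient $\mu_f$ almost everywhere off $G$. If the replacement is equivalent to $f$ on $G$, the result is equivalent to $f$ on every larger domain.

\item[(D)] If $f$ and $g$ are equivalent on a Jordan domain $G$ and $\mu_f=k\overline{\vp}/|\vp|$ with $\vp\in A(G)$, then $\frac{1+k}{1-k}\int_G|\vp|\leq\int_GK(z,g)|\vp|$.

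\item[(E)] (The delta inequality \cite{BLMM}.) If $f$ and $g$ are equivalent on $\ID$ and $\|\mu_g\|_\ID\leq\|\mu_f\|_\ID=k$, then for all $\vp\in A(\ID)$
\[
\int_\ID|\mu_{f^{-1}}\circ f-\mu_{g^{-1}}\circ f|^2|\vp|\leq C(k)\int_\ID(k|\vp|-\re\mu_f\vp).
\]

\item[(F)] If $f$ and $g$ are equivalent on a Jordan domain $G$ and their coefficients are bounded by $k\leq\frac12$, then $|\int_G(\mu_f-\mu_g)\vp|\leq Ck^2\|\vp\|$ for all $\vp\in A(G)$. This is the Schwarz lemma for the Bers map, which is bounded and holomorphic, and whose derivative at $0$ in the direction $\mu$ has norm comparable to that of $\mu$ in $A(G)^*$.
\end{itemize}

\subsection{Radon-Riesz property.}
Martin and Yao \cite{MY} show that a weakly convergent sequence of mappings converges strongly if no polyconvex distortion energy is lost in the limit. Nonlinear information, and in particular the Beltrami coefficient, then passes to the limit. We apply this principle when it is a pointwise bound on the distortion that is attained. In this case convergence of the coefficients goes back to Strebel \cite{St}.

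\begin{lemma}\label{RR}
Let $g_j\to f$ locally uniformly on a bounded domain $T$, all the mappings being quasiconformal. If $|\mu_{g_j}|\leq k$ and $|\mu_f|=k$ almost everywhere, then $g_j\to f$ in $W^{1,2}_{loc}(T)$ and $\mu_{g_j}\to\mu_f$ in $L^1(T)$.
\end{lemma}
\noindent{\bf Proof.} Put $E=g_j-f$. Expanding $|f_\zbar+E_\zbar|^2\leq k^2|f_z+E_z|^2$ gives
\[
\frac{1-k^2}{2}\big(|E_z|^2+|E_\zbar|^2\big)\leq\frac{1+k^2}{2}J(z,E)+2\re\big(k^2\overline{f_z}E_z-\overline{f_\zbar}E_\zbar\big).
\]
Since $E\rightharpoonup0$ in $W^{1,2}_{loc}$, the right side tends to $0$ as a distribution. This gives strong convergence, and the last claim follows as $f_z\neq0$ almost everywhere.\hfill$\Box$

\medskip
We also use the principle in its Hilbert space form. If $|\mu|\leq\kappa$ and $\vp\neq0$, then
\begin{equation}\label{hilbert}
\Big|\mu-\kappa\frac{\overline{\vp}}{|\vp|}\Big|^2|\vp|\leq2\kappa\,(\kappa|\vp|-\re\mu\vp).
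\end{equation}
We can now state our two results.

\begin{theorem}\label{no}
For every $K>1$ there is a quasisymmetric homeomorphism $h:\IS\to\IS$, with extremal distortion $K$, such that every $K$-quasiconformal extension of $h$ to $\ID$ fails to be extremal on some domain $G\Subset\ID$. In particular $h$ has no locally extremal extension.
\end{theorem}

\begin{theorem}\label{yes}
Every quasisymmetric homeomorphism of $\IS$ has a quasiconformal extension which is extremal on every Jordan domain $G\subset\ID$, including $\ID$ itself.
\end{theorem}

The example lives on a thin comb, a relative of Strebel's chimney. The Radon-Riesz property forces the coefficient of any extremal mapping to be close in $L^2$ to a constant. From this we deduce that a locally extremal mapping is a Teichm\"uller mapping. Its differential must then grow exponentially along the spine of the comb, and this contradicts local extremality. Theorem \ref{yes} comes from a category argument, in which Lemma \ref{RR} supplies the open sets.

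Several techniques are borrowed. The use of Runge's theorem follows \cite{BLMM} and Reich's construction, as used in \cite{Y10}. The blow-up in Lemma \ref{local} follows the scheme of partial regularity theory \cite{Ev}. Lemma \ref{teich} uses a Calder\'on-Zygmund stopping radius and the usual chain argument for John domains. Combining Baire's theorem with points of strong continuity is familiar from differential inclusions \cite{Ki}.

\section{Proof of Theorem \ref{no}.}
We write $z=x+iy$, and $D(z,r)$ for a disk. The letter $C$ denotes absolute constants.

\subsection{The comb}
Let $W$ be the union of the spine $\{x>0,\ |y|<2\}$ and the teeth
\[
\{|x-10\cdot2^n|<1,\ 0<y<n+4\},\qquad n\geq1,
\]
with all corners rounded by arcs of radius $\frac12$. This is a Jordan domain in the sphere, and $\partial W$ is touched at each point, from both sides, by disks of radius $\frac12$. Put $d(z)={\rm dist}(z,\IC\setminus W)$ and $B(z,r)=D(z,r)\cap W$. Then $d\leq3$, and $|B(z,r)|\leq Cr$ for $r\geq1$. For $z\in\overline W$ and small $r$, the set $B(z,r)$ is connected and has area comparable to $r^2$.

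Let $\eps$ and $k$ be small and, until \S\ref{disk}, put $K=\frac{1+k}{1-k}$. Define $f_0(z)=a(x)+iy$, where $a'$ is smooth, has period $10$, and
\[
K-\eps k\leq a'\leq K,\qquad a'=K\mbox{ on }[-2,2],\qquad a'=K-\eps k\mbox{ on }[4,6].
\]
Thus $K(z,f_0)=a'(x)$ and $|\mu_{f_0}-k|\leq\eps k/2$.

\begin{proposition}\label{comb}
If $\eps$ is small enough, and $k$ is small enough depending on $\eps$, then no mapping equivalent to $f_0$ on $W$ is locally extremal.
\end{proposition}

Suppose to the contrary that $f$ is such a mapping. It is extremal on $W$, so $\|\mu_f\|_W\leq k$. The mapping $w=f_0^{-1}\circ f$, extended by the identity, is $K^2$-quasiconformal in $\IC$. For $z\in W$ there are $b_1,b_2\in\partial W$ with $|z-b_1|=|b_1-b_2|=d(z)$. As $w$ fixes $b_1$, $b_2$ and $\infty$, for small $k$ we have
\begin{equation}\label{displ}
|w(z)-z|\leq1/10.
\end{equation}
The $n$th tooth contains a rectangle $Q$ of width $2$ and height $n$, given by $3<y<n+3$. Its horizontal segments have images of length at least $2K$, and $|f(Q)|\leq2K(n+1)$ by (\ref{displ}). Hence
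\[
(2Kn)^2\leq\Big(\int_Q|f_x|\Big)^2\leq2n\cdot2K(n+1)\,\|K(\cdot,f)\|_W.
\]
Letting $n\to\infty$ gives $\|\mu_f\|_W=k$. We set $\mu=\mu_f/k$.

By (F) and the Hahn-Banach theorem there is $\lambda\in L^\infty(W)$ which annihilates $A(W)$ and satisfies $|\mu-1-\lambda|\leq\eps/2+Ck\leq\eps$. For distinct $b_1,b_2\notin W$ put
\[
F(z)=-\frac1\pi\int_W\frac{(z-b_1)(z-b_2)\,\lambda(\zeta)}{(\zeta-z)(\zeta-b_1)(\zeta-b_2)}\;d\zeta .
\]
Then $F\in W^{1,2}_{loc}(\IC)$ is continuous, $\dbar F=\lambda$ on $W$, and $F=0$ off $W$. Changing $b_1,b_2$ adds a complex affine function, which must be zero. So we may choose $b_1,b_2$ as above, and by scaling
\begin{equation}\label{lin}
|\mu|\leq1,\qquad|\mu-1-\dbar F|\leq\eps,\qquad|F|\leq C_1d\qquad\mbox{in }W,
\end{equation}
with $C_1$ absolute. The last bound lets us integrate by parts against integrable holomorphic functions with no contribution from $\partial W$. Indeed a cutoff at distance $s$ from $\partial W$ produces an error of at most $C\int_{\{d<s\}}|\vp|$.

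The first step is a quantitative Radon-Riesz estimate.

\begin{lemma}\label{close}
For small $\eps$ and all $z_0$, $\int_{B(z_0,1)}\big(|DF|^2+|\mu-1|^2\big)\leq C\sqrt\eps$.
\end{lemma}
\noindent{\bf Proof.} By (\ref{hilbert}) with $\vp=1$ and (\ref{lin}), we have $|\dbar F|^2\leq-4\re\dbar F+6\eps$ in $W$. Let $\tau=\sqrt\eps$, $\chi=e^{-\tau|z-z_0|}$ and $N=\|\chi\dbar F\|_2$. Linear growth of area gives $\int_W\chi^2\leq C/\tau$. Integrating by parts,
\[
N^2\leq C\tau\int\chi^2|F|+C\tau\leq C\sqrt\tau\,\|\chi F\|_2+C\tau.
\]
As $F$ vanishes on a definite part of each disk of radius $5$, Poincar\'e's inequality gives
\[
\|\chi F\|_2\leq C\|D(\chi F)\|_2\leq C\|\dbar(\chi F)\|_2\leq CN+C\tau\|\chi F\|_2 .
\]
So $\|\chi F\|_2+\|\chi DF\|_2\leq CN$, and then $N^2\leq C\tau$.\hfill$\Box$

\subsection{Estimates on small disks}
For disks the next lemma is due to Hardy and Littlewood \cite{HL}.

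\begin{lemma}\label{conj}
If $U$ is a convex domain, $D(z_0,r)\subset U\subset D(z_0,8r)$, and $g$ is holomorphic in $U$, then $\int_U|g-\re g(z_0)|\leq C\int_U|\im g|$.
\end{lemma}
\noindent{\bf Proof.} Let $d_U$ be the distance to $\partial U$. Integration along rays from $z_0$ gives
\[
\int_U|g-g(z_0)|\leq Cr\int_U\frac{d_U|g'|}{|z-z_0|}.
\]
Both $d_U(z)|g'(z)|$ and $|\im g(z)|$ are at most $C$ times the mean of $|\im g|$ on $D(z,d_U(z)/2)$. Now apply Fubini's theorem.\hfill$\Box$

\medskip
Next is a Caccioppoli inequality, valid up to a straight boundary.

\begin{lemma}\label{cacc}
Let $\Omega$ be a half-plane or $\IC$, with $0\in\overline\Omega$, and put $B_s=\Omega\cap D(0,s)$. Let $\vp\in A(B_1)$ with $\int_{B_1}|\vp-1|\leq\frac1{20}$. Let $E\in W^{1,2}(B_1)$ satisfy $\dbar E=\overline\vp/|\vp|-1$, and also $E=O({\rm dist}(\cdot,\partial\Omega))$ if $\partial\Omega$ meets $\ID$. Then
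\[
\int_{B_{1/2}}|\dbar E|^2\leq C\,\|E\|_{L^2(B_1)}\|E\|_{W^{1,2}(B_1)}.
\]
\end{lemma}
\noindent{\bf Proof.} Choose $D(z_0,\frac14)\subset B_{1/2}$ and put $c=\re\vp(z_0)\geq\frac12$. For $\frac12<s<1$ let $M(s)$ be the supremum of $|E|$ on the arc $\Omega\cap\partial D(0,s)$, and let
\[
X(s)=\int_{B_s}(|\vp|+c)|\dbar E|^2,\qquad Y(s)=\int_{B_s}|\vp-c|.
\]
We may assume $\vp\not\equiv c$. Pointwise, $(|\vp|+c)|\dbar E|^2=2\re\big((\vp-c)\dbar E\big)$. So Green's formula gives $X\leq MY'$ for almost every $s$. Since $|\im\vp|\leq|\vp||\dbar E|$, Lemma \ref{conj} and the Cauchy-Schwarz inequality give $Y^2\leq CX$.

Integrating $1/M\leq CY'/Y^2$ over $(\frac34,1)$ gives $Y(\frac34)\leq C\int_{3/4}^1M$. Integrating $X(\frac12)^{1/2}\leq(MY')^{1/2}$ over $(\frac12,\frac34)$ then gives $X(\frac12)\leq C\int_{1/2}^1M^2$. Finally $M^2\leq C\|E\|_{L^2}\|E\|_{W^{1,2}}$, with norms taken on the arc, and we integrate this in $s$.\hfill$\Box$

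\medskip
For $z\in\overline W$ define the excess $\omega(z,r)\geq0$ by
\[
\omega(z,r)^2=\min_P\frac1{|B(z,r)|}\int_{B(z,r)}|DF-P|^2,
\]
the minimum being over constant matrices. The next lemma concerns a differential which is almost aligned with $\mu$. Where the excess is small it is almost constant. If in addition the excess fails to decay, it is almost zero.

\begin{lemma}\label{local}
There is an absolute $t\in(0,\frac1{16})$ such that for each $\gamma>0$ there are $\eta,\sigma>0$ with the following property. Let (\ref{lin}) hold with $\eps\leq\sigma$. Let $z\in\overline W$, $r\leq\sigma$ and $\omega(z,r)\leq\eta$. Let $|\mu|\leq\kappa$ on $B(z,r)$, where $\frac12\leq\kappa\leq1$. For $\vp\in A(B(z,r))$ put
\[
\Lambda=\gamma|\vp|+\sigma^{-1}(\kappa|\vp|-\re\mu\vp).
\]
Then
\begin{equation}\label{flat}
\min_{c\in\IC}\int_{B(z,r/2)}|\vp-c|\leq\int_{B(z,r)}\Lambda .
\end{equation}
If moreover $\omega(z,4tr)\leq\eta\leq\omega(z,tr)$, then
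\begin{equation}\label{core}
\int_{B(z,r/2)}|\vp|\leq\int_{B(z,r)}\Lambda .
\end{equation}
\end{lemma}
\noindent{\bf Proof.} Rescale $D(z,r)$ to $\ID$, replace $F$ by $F(z+r\,\cdot)/r$, and normalise $\|\vp\|=1$. There is nothing to prove unless $\int(\kappa|\vp|-\re\mu\vp)\leq\sigma$. We then have a \emph{$\sigma$-configuration}, by which we mean the following data.
\begin{itemize}
\item A domain $\Omega$ with $0\in\overline\Omega$, whose boundary is touched from both sides by disks of radius $1/(2\sigma)$. For $\sigma=0$ it is a half-plane or $\IC$. We write $B_s=\Omega\cap D(0,s)$ and $d={\rm dist}(\cdot,\IC\setminus\Omega)$.
\item A function $F\in W^{1,2}(\ID)$, with $|F|\leq C_1d$ if $\partial\Omega$ meets $\ID$. Its excess on $B_s$ is written $\omega(s)$.
\item A number $\kappa\in[\frac12,1]$, and $\mu$ with $|\mu|\leq\kappa$ and $|\mu-1-\dbar F|\leq\sigma$ on $B_1$.
\item A function $\vp\in A(B_1)$ with $\|\vp\|\leq1$ and $\int_{B_1}(\kappa|\vp|-\re\mu\vp)\leq\sigma$.
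\end{itemize}
Functions are extended by zero off $\Omega$, and we pass to subsequences freely.

\medskip
\emph{Step 1. Compactness.} Take $\sigma_j$-configurations with $\sigma_j\to0$. The domains converge to a half-plane or to $\IC$, $\kappa_j\to\kappa$, and $\vp_j\to\vp$ locally uniformly in the limit $B_1$. We claim that $\vp_j\to\vp$ in $L^1(D(0,\frac34))$.

We need only exclude concentration at $\partial\Omega_j$, when this meets $\ID$. Let $n_j$ be the inner unit normal at a point of $\partial\Omega_j\cap\ID$. Then $H_j=F_j+2\overline{n_j}d_j$ satisfies $|H_j|\leq Cd_j$ and $|\mu_j-\dbar H_j|\leq C\sigma_j$. So for Lipschitz $0\leq\chi\leq1$ with compact support in $\ID$,
\[
\kappa_j\int\chi|\vp_j|\leq\sigma_j+\re\int\chi\mu_j\vp_j\leq C\sigma_j+C\int d_j|\vp_j||\nabla\chi|.
\]
Take $\chi=\chi_1\min\{1,(2-d_j/s)_+\}$, where $\chi_1$ is a fixed cutoff equal to $1$ on $D(0,\frac34)$. This gives
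\[
\limsup_{j\to\infty}\int_{D(0,3/4)\cap\{d_j<s\}}|\vp_j|\leq Cs+C\int_{B_1\cap\{d\leq2s\}}|\vp|,
\]
which tends to $0$ with $s$. The claim follows. If $\vp\not\equiv0$, then (\ref{hilbert}) also shows that $\mu_j\to\kappa\overline\vp/|\vp|$ in $L^2$.

\medskip
\emph{Step 2. Proof of (\ref{flat}).} If in Step 1 also $\omega_j(1)\to0$, then either $\vp\equiv0$ or $\arg\vp$ is constant. In both cases $\vp$ is constant. So (\ref{flat}) holds for all sufficiently small $\eta$ and $\sigma$.

\medskip
\emph{Step 3. Reduction of (\ref{core}) to $\sigma=0$.} Fix $\eta$ and suppose that (\ref{core}) fails along a sequence $\sigma_j\to0$. In Step 1 we then have $\int_{B_{1/2}}|\vp|\geq\gamma$, so $\dbar F_j$ converges strongly in $L^2(\ID)$. The $F_j$ are bounded in $W^{1,2}(\ID)$, after subtracting complex affine functions if $\partial\Omega_j$ misses $\ID$. Hence they converge in $L^2(\ID)$, and then strongly in $W^{1,2}_{loc}(\ID)$ by ellipticity of $\dbar$. The limit is a $0$-configuration with
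\begin{equation}\label{exact}
1+\dbar F=\mu=\kappa\frac{\overline\vp}{|\vp|},\qquad\int_{B_{1/2}}|\vp|\geq\gamma,\qquad\max\{\omega(1),\omega(4t)\}\leq\eta\leq\omega(t).
\end{equation}
It remains to choose $t$ so that such configurations cannot exist for a sequence $\eta_j\to0$. Suppose they do. By Steps 1 and 2, $\vp_j$ tends to a nonzero constant in $L^1(B_{3/4})$ and locally uniformly in $B_1$.

\medskip
\emph{Step 4. Linearisation.} Call a real affine map $\ell$ \emph{$s$-admissible} if $|1+\dbar\ell|=\kappa_j$ and, in case $\partial\Omega_j$ meets $D(0,s)$, also $\ell=0$ on $\partial\Omega_j$. There are $\frac12$-admissible maps $\ell_j$ with
\[
\|F_j-\ell_j\|_{W^{1,2}(B_1)}\leq C\eta_j .
\]
Indeed Poincar\'e's inequality gives an affine map with this bound. By the trace inequality and $|\mu_j|=\kappa_j$, it is within $C\eta_j$ of an admissible one.

Put $\nu_j=1+\dbar\ell_j\to\nu$. Then $(F_j-\ell_j)/\eta_j$, extended by zero, tends to some $E$ weakly in $W^{1,2}(D(0,\frac12))$ and strongly in $L^2$. On compact subsets of $B_1$ we have $\dbar(F_j-\ell_j)=\nu_j(e^{-i\alpha_j}-1)$, where $\alpha_j=\arg(\nu_j\vp_j)$ is harmonic and tends uniformly to $0$. Therefore $\dbar E=-i\nu\alpha$ in $B_{1/2}$, with $\alpha$ real and harmonic.

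As $\re\dbar(E/\nu)=0$, we can write $E/\nu=u_y+iu_x$ with $u$ real, and then $\Delta u=-2\alpha$. So $u$ is biharmonic in $B_{1/2}$, and after adding a constant $u$ and $\nabla u$ vanish on the line $\partial\Omega$ inside $D(0,\frac12)$. The interior and boundary estimates for this Dirichlet problem \cite{ADN} give $|D^2E|\leq C$ on $B_{1/4}$.

\medskip
\emph{Step 5. Decay.} Let $T$ be the first order Taylor polynomial of $E$. We take it at the point of $\partial\Omega$ nearest to $0$ if the lines $\partial\Omega_j$ meet $D(0,4t)$, and at $0$ otherwise. In the first case $T=0$ on $\partial\Omega$, and in both cases $\dbar T/\nu$ is purely imaginary. So there are $4t$-admissible maps $\ell_j'$ with $(\ell_j'-\ell_j)/\eta_j\to T$.

Put $E_j=F_j-\ell_j'$ and $\nu_j'=1+\dbar\ell_j'$. For large $j$ the mean of $DE_j$ on $B_{4t}$ has norm at most $Ct\eta_j$. Using Step 4 and $\omega_j(4t)\leq\eta_j$ we obtain
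\[
\|E_j\|_{L^2(B_{4t})}\leq Ct^3\eta_j,\qquad\|DE_j\|_{L^2(B_{4t})}\leq Ct\eta_j .
\]
Now $\nu_j'\vp_j$ tends to a positive constant. So for large $j$ Lemma \ref{cacc}, rescaled to $B_{4t}$, applies to $E_j/\nu_j'$ and a positive multiple of $\nu_j'\vp_j$. With norms on $B_{4t}$, it gives
\[
\int_{B_{2t}}|\dbar E_j|^2\leq Ct^{-1}\|E_j\|_2\big(t^{-1}\|E_j\|_2+\|DE_j\|_2\big)\leq Ct^3\eta_j^2 .
\]
Since $E_j$ vanishes on $\partial\Omega_j\cap D(0,4t)$, multiplying by a cutoff gives
\[
\int_{B_t}|DE_j|^2\leq C\int_{B_{2t}}\big(|\dbar E_j|^2+t^{-2}|E_j|^2\big)\leq Ct^3\eta_j^2 .
\]
Thus $\omega_j(t)^2\leq Ct\eta_j^2$ with $C$ absolute. If $Ct<1$ this contradicts (\ref{exact}).\hfill$\Box$

\subsection{A locally extremal mapping is a Teichm\"uller mapping}
\begin{lemma}\label{teich}
There is $r_0>0$ such that, if $\eps$ is small enough, then $\mu=\overline\vp/|\vp|$ for a holomorphic $\vp\not\equiv0$ in $W$, and
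\begin{equation}\label{doubling}
\int_{B(z_0,r_0)}|\vp|\leq C\int_{B(z_0,r_0/2)}|\vp|<\infty,\qquad z_0\in\overline W.
\end{equation}
Moreover $\vp\neq0$ and $|\vp'/\vp|\leq1$ on $\{x\geq1,\ |y|\leq1\}$.
\end{lemma}
\noindent{\bf Proof.} We fix an absolute $\gamma$ below. Take $\eta,\sigma$ from Lemma \ref{local}, and a small $r_0\leq\sigma$. By Lemma \ref{close}, for small $\eps$ and all $z\in\overline W$ we have $\|\mu\|_{B(z,r_0)}\geq\frac12$ and $\omega(z,s)<\eta$ for $tr_0/2\leq s\leq r_0$.

Let $\rho(z)$ be the largest $r\leq r_0$ with $\omega(z,tr)\geq\eta$, or $0$ if there is none. Then $\rho$ is upper semicontinuous. The estimate (\ref{flat}) is available for all positive $r$ with $\rho(z)\leq r\leq r_0$, and (\ref{core}) is available for $r=\rho(z)>0$.

Fix $z_0\in\overline W$ and redefine $\rho(z_0)=r_0$. Put
\[
\delta(z)=\max_{\zeta\in\overline W}\big(\rho(\zeta)-\tfrac1{10}|z-\zeta|\big)_+ .
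\]
This function is $\frac1{10}$-Lipschitz, and $\rho\leq\delta\leq r_0$ on $\overline W$. Let $G$ be the component of $W\cap\{\delta>0\}$ which contains $B(z_0,r_0)$, and let $\kappa=\|\mu\|_G$. We claim that for all $\vp\in A(G)$
\begin{equation}\label{global}
\int_G|\vp|\leq C_2\int_G\Lambda+C_2\int_{B(z_0,r_0/2)}|\vp|,
\end{equation}
where $C_2$ is absolute, and in particular independent of $\gamma$.

Let $m(z)$ be the mean of $|\vp|$ on $B(z,\delta(z)/2)$. Given $z\in G$, choose $\zeta$ attaining the maximum in $\delta(z)$. Along the segment from $z$ to $\zeta$ the function $\delta$ increases with slope $\frac1{10}$, and $\delta(\zeta)=\rho(\zeta)$. Mark points $v_0=z,\dots,v_N=\zeta$ on this segment with $|v_{j+1}-v_j|=\delta(v_j)/10$, the last step possibly being shorter. Let $\zeta_j$ be the point of $\overline W$ nearest to $v_j$. As $r_0$ is small, the exterior disk condition gives
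\[
|\zeta_j-v_j|\leq C|v_j-z||\zeta-z|\leq\delta(v_j)/100 .
\]
Thus $B(\zeta_j,\delta(\zeta_j)/4)\subset B(\zeta_{j+1},\delta(\zeta_{j+1})/2)$. In particular all the sets $B^j=B(\zeta_j,\delta(\zeta_j))$ lie in $G$, and (\ref{flat}) gives
\[
|m(\zeta_j)-m(\zeta_{j+1})|\leq C\delta(\zeta_j)^{-2}\int_{B^j\cup B^{j+1}}\Lambda .
\]
If $\zeta\neq z_0$, then (\ref{core}) gives $m(\zeta)\leq C\delta(\zeta)^{-2}\int_{B^N}\Lambda$. If $\zeta=z_0$, then $|z-z_0|<10r_0$.

For $v\in B^j$ the numbers $\delta(v)$ and $\delta(v_j)$ are comparable, and $|v-z|\leq15\delta(v)$. Since the $\delta(v_j)$ grow geometrically, each $v$ lies in at most $C$ of the $B^j$. Summing over $j$,
\[
m(z)\leq C\int_{\{v\in G:\,|v-z|\leq15\delta(v)\}}\frac{\Lambda(v)}{\delta(v)^2}\;dv+m(z_0)\,{\bf 1}_{D(z_0,10r_0)}(z).
\]
Integrate over $z\in G$. By Fubini's theorem $\int_G|\vp|\leq C\int_Gm$, and (\ref{global}) follows.

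Now fix $\gamma=1/(8C_2)$. Since $f$ is extremal on $G$, there is a sequence $\vp_j$ as in (A). By (\ref{global}) its mass on $B(z_0,r_0/2)$ is at least $7\gamma-o(1)$. If $\vp_j\to0$ locally uniformly, then (\ref{flat}) would make this mass at most $2\gamma+o(1)$. So a subsequence has a nonzero limit $\vp\in A(G)$. By (\ref{hilbert}) and Fatou's lemma, $\mu=\kappa\overline\vp/|\vp|$ on $G$. Applying (\ref{global}) to this $\vp$ gives (\ref{doubling}).

As $z_0$ varies, the constants $\kappa$ agree on overlaps, so all equal $\|\mu\|_W=1$. The differentials agree on overlaps up to positive constant factors. Since $W$ is simply connected they define a single $\vp$.

For the last claim let $D(z_0,r_0)\subset W$, and let $M$ be the mean of $|\vp|$ on this disk. On $D(z_0,3r_0/4)$ we have $|\im\vp|\leq|\vp||\mu-1|\leq CM|\mu-1|$. So Lemma \ref{close} gives $|\vp'|\leq CMr_0^{-2}\eps^{1/4}$ on $D(z_0,r_0/2)$. By (\ref{doubling}) the supremum of $|\vp|$ there is at least $M/C$. For small $\eps$ it follows that $|\vp'(z_0)|<|\vp(z_0)|$.\hfill$\Box$

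\subsection{Growth along the spine}
We now fix $\eps$ and $k$, and let $C'$ denote constants which may depend on them. Put $p_j=|\vp(j)|$.

\begin{lemma}\label{growth}
$\sum_{j=5}^mp_j\leq C'p_m$ for all $m\geq5$.
\end{lemma}
\noindent{\bf Proof.} Let $W_n=W\cap\{x<10n+7\}$ and $R_n=[10n+3,10n+7]\times[-2,2]$. The horizontal sides of $R_n$ lie on $\partial W$. Define $w_n$ on $\partial R_n$ to be $w$ on the right side and the identity on the other three.

Off either vertical side, $w_n$ is the restriction of a $K^2$-quasiconformal mapping of the plane. With (\ref{displ}) this shows that $w_n$ is a quasisymmetric embedding, uniformly in $n$. It therefore extends quasiconformally to $R_n$ with distortion independent of $n$, see \cite{Tu}. Extend it by the identity to the rest of $W_n$.

Then $g=f_0\circ w_n$ agrees with $f$ on $\partial W_n$, and $\vp\in A(W_n)$ by (\ref{doubling}). So (D) gives
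\[
\int_{W_n\setminus R_n}(K-a'(x))\,|\vp|\leq C'\int_{R_n}|\vp| .
\]
The left side is at least $\pi\eps k\sum_{j=0}^{n-1}p_{10j+5}$. By (\ref{doubling}) and $|\vp'/\vp|\leq1$, the right side is at most $C'p_{10n}$. Since $|\log(p_{j+1}/p_j)|\leq1$, the lemma follows.\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{comb}.} Let $G=\bigcup_{j\geq5}D(j,1)$ and $\psi\in A(G)$. Put
\[
g=\psi/\vp,\qquad g_j=\re g(j),\qquad I_j=\int_{D(j,1)}|\im g| .
\]
On $D(j,1)$ the modulus $|\vp|$ is comparable to $p_j$. By Lemma \ref{conj}, $\int_{D(j,1)}|g-g_j|\leq CI_j$, and so $|g_{j+1}-g_j|\leq C(I_j+I_{j+1})$. Also $\sum p_j|g_j|\leq C\|\psi\|$, and the $p_j$ are bounded below by Lemma \ref{growth}. Hence $g_j\to0$. Using that lemma again,
\[
\sum_jp_j|g_j|\leq\sum_m|g_{m+1}-g_m|\sum_{j\leq m}p_j\leq C'\sum_mp_mI_m .
\]
Since $\mu\psi=|\vp|g$ and $(\im g)^2\leq2|g|(|g|-\re g)$, we obtain
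\[
\|\psi\|\leq C\sum_jp_j(|g_j|+I_j)\leq C'\int_G|\vp||\im g|\leq C'\|\psi\|^{1/2}\Big(\int_G(|\psi|-\re\mu\psi)\Big)^{1/2}.
\]
By (A), $f$ is not extremal on $G$. This is the required contradiction.\hfill$\Box$

\subsection{Placing the comb inside the disk}\label{disk}
Now let $K>1$ be the number in Theorem \ref{no} and put $k_1=\frac{K-1}{K+1}$. Take $f_0$ as in Proposition \ref{comb} with $k\leq k_1$. Let $L$ be a M\"obius transformation taking $\overline W\cup\{\infty\}$ onto a closed Jordan domain $Z\subset\ID$. We use a version of Reich's construction to make the extremal mappings rigid off $Z$.

Start with $\vp_1=1$. Given nonzero polynomials $\vp_1,\dots,\vp_n$, put $\Sigma_n=\sum_{j\leq n}|\vp_j|$. Choose a finite union $Z_n\subset\ID\setminus Z$ of disjoint closed disks, free of zeros of $\vp_n$, such that $\int_{\ID\setminus(Z\cup Z_n)}\Sigma_n\leq2^{-n}$. By Runge's theorem there is a polynomial $\vp_{n+1}$ with
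\[
|\vp_{n+1}|\leq2^{-n}\mbox{ on }Z,\qquad\Big|\log\frac{\vp_{n+1}}{\vp_n}\Big|\leq\frac{2^{-n}}{\int_\ID\Sigma_n}\mbox{ on }Z_n .
\]
Almost every point of $\ID\setminus Z$ lies in all but finitely many $Z_n$, and at such points $\vp_n\to\vp_\infty\neq0$. Let $f_1:\ID\to\ID$ be quasiconformal, with coefficient $k_1\overline{\vp_\infty}/|\vp_\infty|$ off $Z$ and with the coefficient of $f_0\circ L^{-1}$ on $Z$. Let $h=f_1|\IS$. Treating $Z$, the set $\bigcap_{m\geq n}Z_m$ and the remainder separately, we find
\[
\int_\ID(k_1|\vp_n|-\re\mu_{f_1}\vp_n)\leq C2^{-n}.
\]
Since $\liminf\|\vp_n\|>0$, (A) shows that $h$ has extremal distortion $K$.

Let $g$ be any $K$-quasiconformal extension of $h$. By (E) and Fatou's lemma, $g^{-1}\circ f_1$ is conformal on $\ID\setminus Z$. It is the identity on $\IS$, so $g=f_1$ on $\ID\setminus Z$ and on $\partial Z$. In the interior of $Z$ we have $f_1=c\circ f_0\circ L^{-1}$ with $c$ conformal. Thus $c^{-1}\circ g\circ L$ is equivalent to $f_0$ on $W$. By Proposition \ref{comb} and conformal invariance, $g$ is not extremal on some domain $G\subset Z$. This proves Theorem \ref{no}.\hfill$\Box$

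\section{Proof of Theorem \ref{yes}.}
All mappings in this section are quasiconformal self-mappings of $\ID$ with the given boundary values. Fix one of them and a domain $V\subset\ID$. Among the mappings which agree with it off $V$, let $X$ be the set of those which minimise $\|\mu_f\|_V$, and let $k$ be the minimum. Then $X$ is compact in the uniform metric.

We use disks with rational centres and radii. For such a disk $B\Subset V$ put
\[
S_B=\{f\in X:\|\mu_f\|_B<k\}.
\]
For disjoint disks $B_1,B_2\Subset B$ and rational $\beta>0$, let $R=R(B_1,B_2,\beta)$ be the set of $f\in X$ with the following property. Every domain $G$ with $B_1\subset G\subset V\setminus B_2$ carries a nonzero $\vp\in A(G)$ such that $\int_G(k|\vp|-\re\mu_f\vp)\leq\beta\|\vp\|$.

\begin{lemma}\label{barrier}
Every $f\in S_B$ is a limit of interior points of $R$.
\end{lemma}
\noindent{\bf Proof.} Let $T_j$ be the $1/j$-neighbourhood of the segment joining the centres of $B_1$ and $B_2$, and let $\Delta_j\subset T_j\cap B_1$ be a closed disk. By Runge's theorem we can approximate $1$ on $\Delta_j$ and $0$ on $\overline\ID\setminus T_j$ by a rational function $\vp_j$ with poles only at the centre of $B_2$ and at $\infty$. We arrange that
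\[
\int_{\ID\setminus T_j}|\vp_j|<\frac\beta4\int_{\Delta_j}|\vp_j| .
\]
Let $c_j$ be the quasiconformal mapping of $\IC$, conformal off $\overline{f(T_j)}$ and equal to $z+o(1)$ at $\infty$, for which $c_j\circ f$ has coefficient $k\overline{\vp_j}/|\vp_j|$ on $T_j$. The $c_j$ have uniformly bounded distortion and $|f(T_j)|\to0$. So $c_j$ tends uniformly to the identity.

Fix $\chi\in C_0^\infty(f(B))$ equal to $1$ near the image of the segment, and put
\[
f_j=\big({\rm id}+\chi\,(c_j-{\rm id})\big)\circ f .
\]
Where $\chi\neq1$ the first factor tends to the identity in $C^1$. So for large $j$ this factor is quasiregular and of degree one, hence quasiconformal. Since $\|\mu_f\|_B<k$, we have $f_j\in X$ for large $j$. Also $f_j\to f$, and $\mu_{f_j}=k\overline{\vp_j}/|\vp_j|$ on $T_j$.

Fix such a $j$. For $g\in X$ and any $G$ as in the definition of $R$,
\[
\int_G(k|\vp_j|-\re\mu_g\vp_j)\leq\int_{T_j\setminus B_2}|\mu_g-\mu_{f_j}||\vp_j|+\frac\beta2\int_{\Delta_j}|\vp_j| .
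\]
The function $\vp_j$ is bounded on $\ID\setminus B_2$. So by Lemma \ref{RR} the first term on the right tends to $0$ as $g\to f_j$ in $X$. This term does not depend on $G$, and $\Delta_j\subset G$. Hence a neighbourhood of $f_j$ lies in $R$.\hfill$\Box$

\begin{lemma}\label{step}
There are $f\in X$ and a possibly empty family of disjoint Jordan domains $U_i\subsetneq V$ with the following property. Let $g$ be obtained from $f$ by replacing it on each $U_i$ by an equivalent extremal mapping. Then $g$ is extremal on every Jordan domain $G\subset V$ which is not contained in one of the $U_i$.
\end{lemma}
\noindent{\bf Proof.} By Lemma \ref{barrier}, each of the countably many sets $(X\setminus\overline{S_B})\cup{\rm int}\,R$ is open and dense. By Baire's theorem we can choose $f$ in all of them. Let $V^*$ be the union of those disks $B$ for which $f\in\overline{S_B}$.

Suppose $G\subset V$ is a Jordan domain with $k^*(f,G)<k$. By (B) and (C) we have $f\in\overline{S_B}$ for all $B\Subset G$, so $G\subset V^*$. Suppose some disk $B$ with $f\in\overline{S_B}$ met $\partial G$. We could then choose $B_1\Subset B\cap G$ and $B_2\Subset B\setminus\overline G$, and $f$ would lie in $R(B_1,B_2,\beta)$ for every $\beta$. By (A) this gives $k^*(f,G)=k$, which is false. So $G$ is a component of $V^*$. Let the $U_i$ be all such Jordan domains. They are disjoint, and none equals $V$ by the definition of $k$.

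Let $g$ be as in the statement. By (C) and compactness, $g\in X$. Suppose $g$ is not extremal on a Jordan domain $G\subset V$, so that $k^*(g,G)<k$. Let $g_N\in X$ equal $g$ on $\bigcup_{i>N}U_i$ and $f$ elsewhere. Then $g_N\to f$ pointwise, hence uniformly.

Let $G_N$ be the component of $G\cup\bigcup_{i\leq N}U_i$ which contains $G$. Replace $g_N$ by $g$ on those $U_i\subset G_N$ with $i\leq N$, and then by an extremal mapping on $G$. The result is equivalent to $g_N$ on $G_N$ by (C), so
\[
k^*(g_N,G_N)\leq\max\big\{k^*(g,G),\ \max_{i\leq N}k^*(f,U_i)\big\}<k .
\]
By (B), $g_N\in\overline{S_B}$ for every $B\Subset G$, and so $f\in\overline{S_B}$ too. Thus $G$ lies in a component of $V^*$. If that component were not one of the $U_i$, then $g=f$ on $G$. But then $k^*(f,G)<k$, and $G$ would itself be one of the $U_i$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{yes}.} For an open set $O\subset\ID$ and a mapping $f$, let ${\cal E}(O,f)$ be the set of mappings which equal $f$ off $O$ and, subject to this, minimise $\|\mu\|_V$ on every component $V$ of $O$. By (C) and compactness this set is nonempty and compact. Minimising does not increase the norm on any component, so
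\begin{equation}\label{nest}
O'\subset O,\ f'\in{\cal E}(O,f)\quad\Longrightarrow\quad{\cal E}(O',f')\subset{\cal E}(O,f).
\end{equation}
Call a pair $(O,{\cal E}(O,f))$ \emph{good} if every member of ${\cal E}(O,f)$ is extremal on every Jordan domain $G\subset\ID$ with $G\not\subset O$. The pair with $O=\ID$ is good. Order the good pairs by inclusion in both entries.

Given a chain $(O_\alpha,{\cal E}_\alpha)$, let $O$ be the interior of $\bigcap O_\alpha$, and use compactness to choose $f\in\bigcap{\cal E}_\alpha$. A domain not contained in $O$ is not contained in some $O_\alpha$. So by (\ref{nest}) the pair $(O,{\cal E}(O,f))$ is a good lower bound. By Zorn's lemma there is a minimal good pair $(O,{\cal E})$.

If $O\neq\emptyset$, apply Lemma \ref{step} to a component $V$ of $O$ and a member of ${\cal E}$. This gives $f\in{\cal E}$ and domains $U_i$. Put $O'=(O\setminus V)\cup\bigcup U_i$. As $V$ is connected, $O'\neq O$. By the lemma and (\ref{nest}), $(O',{\cal E}(O',f))$ is a smaller good pair, a contradiction. So $O=\emptyset$, and the single member of ${\cal E}$ is the required extension.\hfill$\Box$

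\section{Applications}
\subsection{Absolute minimisers}
Consider the functional
\[
f\mapsto\mathop{\rm ess\,sup}_{z\in G}\frac{\|Df(z)\|^2}{J(z,f)}
\]
on quasiconformal mappings with given boundary values, where $\|\cdot\|$ is the operator norm or the Hilbert-Schmidt norm. Up to a power, the latter is the planar case of the functional in \cite{CR}. In both cases the quotient is an increasing function of $|\mu_f|$.

For the boundary values of Theorem \ref{no}, every minimiser on $\ID$ can be changed on some domain $G\Subset\ID$, keeping its values on $\partial G$, so that the functional on $G$ strictly decreases. Hence no minimiser is an absolute minimiser, even when only relatively compact subdomains are tested. In particular no approximation by $L^p$ or exponential mean distortion can produce one for all boundary values. This is in contrast to the scalar theory \cite{BJW}.

\subsection{Jordan domains do not detect local extremality}
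Apply Theorem \ref{yes} to the boundary values of Theorem \ref{no}. We obtain a Beltrami coefficient which satisfies the Hamilton-Krushkal condition (A) on every Jordan subdomain of $\ID$, but violates it on some relatively compact subdomain. The proof of Theorem \ref{yes} uses the fact that a Jordan domain omits a disk near each of its boundary points. The domains built from the stopping radius in Lemma \ref{teich} need not do so.

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.
\bibitem{Ar} G. Aronsson, Extension of functions satisfying Lipschitz conditions, \emph{Ark. Mat.} 6 (1967), 551--561.
\bibitem{BJW} E.N. Barron, R. Jensen and C. Wang, The Euler equation and absolute minimizers of $L^\infty$ functionals, \emph{Arch. Ration. Mech. Anal.} 157 (2001), 255--283.
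\bibitem{BLMM} V. Bo\v{z}in, N. Lakic, V. Markovi\'c and M. Mateljevi\'c, Unique extremality, \emph{J. Anal. Math.} 75 (1998), 299--338.
\bibitem{CR} L. Capogna and A. Raich, An Aronsson type approach to extremal quasiconformal mappings, \emph{J. Differential Equations} 253 (2012), 851--877.
\bibitem{EM} C.J. Earle and C. McMullen, Quasiconformal isotopies, in \emph{Holomorphic functions and moduli I}, Springer, 1988, 143--154.
\bibitem{Ev} L.C. Evans, Quasiconvexity and partial regularity in the calculus of variations, \emph{Arch. Ration. Mech. Anal.} 95 (1986), 227--252.
\bibitem{GL} F.P. Gardiner and N. Lakic, \emph{Quasiconformal Teichm\"uller theory}, Amer. Math. Soc., 2000.
\bibitem{HL} G.H. Hardy and J.E. Littlewood, Some properties of conjugate functions, \emph{J. Reine Angew. Math.} 167 (1932), 405--423.
\bibitem{KP} N. Katzourakis and T. Pryer, On the numerical approximation of vectorial absolute minimisers in $L^\infty$, arXiv:1812.10988.
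\bibitem{Ki} B. Kirchheim, \emph{Rigidity and geometry of microstructures}, Habilitation thesis, Leipzig, 2003.
\bibitem{MY} G. Martin and C. Yao, Extremal mappings of finite distortion and the Radon-Riesz property, arXiv preprint, 2021.
\bibitem{MY2} G. Martin and C. Yao, $L^p$-extremal Teichm\"uller mappings between Riemann surfaces are diffeomorphisms, arXiv:2607.04051.
\bibitem{RS} E. Reich and K. Strebel, Extremal quasiconformal mappings with given boundary values, in \emph{Contributions to analysis}, Academic Press, 1974, 375--391.
\bibitem{Ri} S. Rickman, Removability theorems for quasiconformal mappings, \emph{Ann. Acad. Sci. Fenn. Ser. A I} 449 (1969).
\bibitem{Sh} V.G. Sheretov, Locally extremal quasiconformal mappings, \emph{Dokl. Akad. Nauk SSSR} 250 (1980), 1338--1340.
\bibitem{St} K. Strebel, Ein Konvergenzsatz f\"ur Folgen quasikonformer Abbildungen, \emph{Comment. Math. Helv.} 44 (1969), 469--475.
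\bibitem{Tu} P. Tukia, Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 6 (1981), 89--94.
\bibitem{Y04} G. Yao, Is there always an extremal Teichm\"uller mapping?, \emph{J. Anal. Math.} 94 (2004), 363--375.
\bibitem{Y05} G. Yao, On extremality of two connected locally extremal Beltrami coefficients, \emph{Bull. Austral. Math. Soc.} 71 (2005), 37--40.
\bibitem{Y07} G. Yao, Unique extremality, local extremality and extremal non-decreasable dilatations, \emph{Bull. Austral. Math. Soc.} 75 (2007), 321--329.
\bibitem{Y10} G. Yao, Existence of extremal Beltrami coefficients with nonconstant modulus, \emph{Nagoya Math. J.} 199 (2010), 1--14.
\end{thebibliography}

\end{document}
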